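\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\title{\bf The Gap between the Chromatic and the Cochromatic Number of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand\eul{\mathrm{e}}
\newcommand\eps{\varepsilon}
\newcommand\Erw{\mathrm{E}}
\newcommand\pr{\mathrm{P}}
\newcommand\gnh{G_{n,1/2}}
\newcommand\unit{\mathbf{1}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\RR{\mathbf{R}}
\newcommand\bc[1]{\left({#1}\right)}

\begin{document}

\maketitle

\begin{abstract}
We study the difference between the chromatic number $\chi$ and the cochromatic
number $\zeta$ of the random graph $\gnh$, a problem raised by Erd\H{o}s and Gimbel.
We prove that $\chi(\gnh)-\zeta(\gnh)=(\frac14+o(1))\,n/\log_2^3n$ with high probability,
with no exceptional values of $n$.
This establishes a conjecture of Heckel on the order of the difference, and determines the constant.
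Moreover, extending a result of Heckel and Panagiotou, we locate both parameters
up to an error of $n^{1-\Omega(1)}$ whenever $n$ is not close to a jump of the independence number.
The proof adapts the way in which Coja-Oghlan applied Talagrand's inequality to the
Lov\'asz number, with an average of many colorings in place of an orthogonal labeling.\\
\emph{Topics and key words: cochromatic number, graph coloring, random graphs,
Talagrand's inequality, second moment method}
\end{abstract}

\section{Introduction and Results}

A \emph{cocoloring} of a graph $G=(V,E)$ is a partition of $V$ into classes each of which
is an independent set or a clique.
The least possible number of classes is the \emph{cochromatic number} $\zeta(G)$.
As every coloring is a cocoloring, $\zeta(G)$ is at most the chromatic number $\chi(G)$.
The complete graph shows that the two can be far apart.
In this paper we determine how far apart they are on almost all graphs.
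Thus, let $\gnh$ be a uniformly random graph on $V=\{1,\ldots,n\}$.
An event occurs \emph{with high probability} (whp.) if its probability tends to one
as $n\rightarrow\infty$. We write $\lg$ for $\log_2$.

Bollob\'as \cite{Bollobas} proved that $\chi(\gnh)\sim n/(2\lg n)$ whp.
The same holds for $\zeta(\gnh)$, because whp.\ no clique or independent set has more than
$2\lg n$ vertices.
Erd\H{o}s and Gimbel \cite{ErdosGimbel} asked whether nevertheless
$\chi(\gnh)-\zeta(\gnh)\rightarrow\infty$ whp.
The question is delicate: even Heckel's estimate of $\chi(\gnh)$ up to $o(n/\ln^2n)$
\cite{HeckelDense} is too coarse to separate the two parameters.

Building on the non-concentration results of Heckel and Riordan \cite{HR},
Heckel \cite{HeckelQuestion} and Steiner \cite{Steiner} showed that the difference is not bounded whp.
Subsequently, Heckel \cite{HeckelDiff} obtained the lower bound $n^{1-\eps}$ for most,
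but not all, values of $n$.
Comparing the expected numbers of colorings and cocolorings, she conjectured that the difference
is $\Theta(n/\ln^3n)$ whp.
Recently, Petkov \cite{Petkov} answered the question of Erd\H{o}s and Gimbel by proving a
lower bound of this order along the full sequence of integers.

\subsubsection{The gap between $\chi$ and $\zeta$.}
Our main result is an asymptotic formula.

\begin{theorem}\label{Thm_Gap}
Whp.\ we have
	$$\chi(\gnh)-\zeta(\gnh)=\bc{\frac14+o(1)}\frac{n}{\lg^3n}.$$
\end{theorem}

In particular, Heckel's conjecture is true.
As far as we are aware, the constant had not been determined along any sequence of values of $n$,
and no upper bound $O(n/\ln^3n)$ valid for all $n$ was known.
The formula says that the gap is accounted for by the $2^k$ ways of deciding
which of $k$ classes are to be cliques.
Accordingly, an optimal cocoloring has to use nearly all of this freedom.

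\begin{corollary}\label{Cor_Balanced}
Whp.\ in every cocoloring of $\gnh$ with $\zeta(\gnh)$ classes, the proportion of cliques among the
classes is $\frac12+o(1)$.
\end{corollary}

\subsubsection{The probable values of $\chi$ and $\zeta$.}
We deduce Thm.\ \ref{Thm_Gap} from a much more precise result on partitions with
bounded class sizes.
Write $\psi_1=\chi$ and $\psi_2=\zeta$, and let $\psi_s^b$ be defined like $\psi_s$,
except that each class may have at most $b$ vertices.
A \emph{profile} is a sequence $\ell=(\ell_u)_{u\geq1}$ of non-negative integers,
where $\ell_u$ stands for the number of classes of size $u$.
We let $|\ell|=\sum_u\ell_u$ and $v(\ell)=\sum_uu\ell_u$.
Furthermore, with $(n)_v=n(n-1)\cdots(n-v+1)$, set
	\begin{equation}\label{eqF}
	w_u=u!\,2^{\binom u2},\qquad\mu_u=\frac{(n)_u}{w_u},\qquad
	F_s(\ell)=(n)_{v(\ell)}\prod_u\frac{s^{\ell_u}}{w_u^{\ell_u}\,\ell_u!}.
	\end{equation}
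Then $\mu_u$ is the expected number of independent $u$-sets.
Moreover, $F_s(\ell)$ is the expected number of partial colorings ($s=1$) or partial cocolorings ($s=2$)
with profile $\ell$, where in the latter case each class is marked as independent or as a clique.

Given $b$, let $\unit_b$ be the profile of a single class of size $b$, and let
$\kappa_s$ be the largest $j$ such that $F_s(j\unit_b)\geq1/n$.
Call a profile $m$ \emph{$\kappa$-admissible} if $v(m)=n$, $m_u=0$ for all $u>b$, and $m_b\leq\kappa$.
Let $W_s(k,\kappa)$ be the maximum of $F_s(m)$ over all $\kappa$-admissible $m$ with $|m|=k$, and let
	$$k_s=\min\{k\geq n/(b-3/2)|\ W_s(k,\kappa_s)\geq1\}.$$

\begin{theorem}\label{Thm_Bounded}
Let $\eps,\delta>0$ and $s\in\{1,2\}$.
Suppose that $b\sim2\lg n$ and that $\mu_b=n^{1+\theta}$, where $\eps\leq\theta=\theta(n)\leq1.05$.
Then whp.
	$$k_s-2\leq\psi_s^b(\gnh)\leq k_s+n^{\max\{1/2,\,1-\theta\}+\delta}.$$
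\end{theorem}

Heckel and Panagiotou \cite[Thm.\ 1.2]{HP} located $\psi_1^b(\gnh)$ up to $O(n^{0.99})$
in the case $n^{1.1}<\mu_b<n^{2.9}$.
They point out that their proof does not apply if $\theta$ is below a certain constant close to $0.029$.
In that range the optimal profile calls for more disjoint independent $b$-sets than $\gnh$ contains.
This is the reason for the constraint $m_b\leq\kappa_s$, and Thm.~\ref{Thm_Bounded}
shows that no further constraint is needed.
Since $\eps$ can be arbitrarily small, we may disregard the classes of size $>b$
in the proof of Thm.\ \ref{Thm_Gap}, whatever the value of $n$.
Away from the jumps of the independence number, we also get a polynomial error term for
$\chi$ and $\zeta$ themselves.

\begin{corollary}\label{Cor_Value}
If in Thm.\ \ref{Thm_Bounded} we have $\theta\leq1-\eps$, then whp.
	$$|\psi_s(\gnh)-k_s|\leq n^{\max\{\theta,\,1-\theta\}+\delta}\qquad(s=1,2).$$
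\end{corollary}

\subsubsection{Techniques.}
In order to show that the Lov\'asz number of a random graph is concentrated,
Coja-Oghlan \cite{Coja} takes the weights in Talagrand's inequality from a \emph{fractional} certificate,
namely an optimal orthogonal labeling.
When the graph changes, the certificate loses no more than the weight of the altered coordinates.
He then uses concentration and subadditivity to turn an estimate that holds with moderate
probability into one that holds whp.

We carry this idea over to colorings and cocolorings.
A single coloring is a poor certificate, because it relies on $\Theta(n\ln n)$ pairs of vertices,
each with weight one.
However, if a graph has many nearly unrelated colorings, then their average
has the same total weight but a far smaller Euclidean norm.
A second moment computation shows that such an average exists with a probability that is
not too small, and Talagrand's inequality does the rest.

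Several ingredients have earlier sources.
Amplifying a weak second moment bound by concentration goes back to Frieze \cite{Frieze},
and Talagrand \cite{TalagrandBook} used the small overlap of two replicas
for this purpose in the Sherrington--Kirkpatrick model.
The use of an optimal profile, and the role of its partial profiles in the second moment, are due to Heckel and
Panagiotou \cite{HP}; Heckel \cite{HeckelDiff} transferred their computation to cocolorings.
The first moment estimate in L.\ \ref{Lemma_Slope} is a constrained version of one in \cite{HR}.
Our proofs do not rely on the results of these papers.

\subsubsection{Organization.}
Sec.\ \ref{Sec_Pre} collects some basic estimates, and Sec.\ \ref{Sec_Conc} contains the concentration argument.
In Sec.\ \ref{Sec_First} we study optimal profiles.
Thm.\ \ref{Thm_Bounded} and Cor.\ \ref{Cor_Value} are proved in Sec.\ \ref{Sec_Value},
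and Thm.\ \ref{Thm_Gap} and Cor.\ \ref{Cor_Balanced} in Sec.\ \ref{Sec_Gap}.

\subsubsection{Notation.}
We always assume that $n$ is large and that $b,\theta$ are as in Thm.\ \ref{Thm_Bounded}.
Asymptotic estimates may depend on $\eps$ and $\delta$.
We often omit the index $s$ from $F_s$ and $W_s$.
Finally, we let
	$$c=2/\ln2=2.885\ldots\qquad\textrm{and}\qquad y(\rho)=-c\ln(1-\rho)\quad(0\leq\rho<1).$$
The function $y$ is increasing and convex, $y(\rho)\geq c\rho$, and $\int_0^1y=c$.

\section{Preliminaries}\label{Sec_Pre}

Fix $s\in\{1,2\}$.
A set of vertices is \emph{homogeneous} if it is independent, or if $s=2$ and it is a clique.
A \emph{pattern} is a partition of $V$ together with a type in $\{1,\ldots,s\}$ for each class.
It \emph{fits} a graph if the classes of type $1$ are independent and those of type $2$ are cliques.
If $v(m)=n$, then $F(m)$ is the expected number of patterns with profile $m$ that fit $\gnh$.
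The \emph{overlap} $X(\sigma,\tau)$ of two patterns is the number of pairs of vertices that lie
both within a class of $\sigma$ and within a class of $\tau$.

For $u\sim b$ and $i=o(b)$ we have
	\begin{equation}\label{eqw}
	w_u=n^{(1+o(1))b},\qquad\frac{w_u}{w_{u-1}}=u2^{u-1}=n^{2+o(1)},\qquad
	\mu_{b-i}=n^{1+\theta+i+o(1+|i|)}.
	\end{equation}
Let $\mu_u(n')=(n')_u/w_u$ for $n'\leq n$.
Then $\mu_u(n')\leq(n'/n)^u\mu_u$, and
	\begin{equation}\label{eqmu}
	\mu_u(n')=n^{-y(\rho)+o(1)}\mu_u\qquad\textrm{if $u\sim b$, $n'=(1-\rho+o(1))n$, $0\leq\rho\leq1/2$}.
	\end{equation}
Moreover, it is immediate from (\ref{eqF}) that
	\begin{equation}\label{eqrec}
	F(\ell+\unit_u)=F(\ell)\cdot\frac{s\,\mu_u(n-v(\ell))}{\ell_u+1}.
	\end{equation}
For a non-negative sequence $\lambda=(\lambda_i)$ with $|\lambda|=\sum_i\lambda_i\leq1$ we define
	$$\Phi(\lambda)=\sum_i(\theta+i)\lambda_i-\int_0^{|\lambda|}y.$$

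\begin{lemma}\label{Lemma_Phi}
Let $\ell$ be a profile with $v(\ell)\leq n$ in which all class sizes are $b+O(\sqrt{\ln n})$,
and suppose that $\sum_u|b-u|\ell_u=O(n/b)$.
Let $\lambda_i=(b-i)\ell_{b-i}/n$.
Then $\ln F(\ell)=(\Phi(\lambda)+o(1))n/c$.
\end{lemma}
\begin{proof}
Let $v=v(\ell)=|\lambda|n$.
By Stirling's formula, $\ln(n)_v=v\ln n-\frac nc\int_0^{|\lambda|}y+O(\ln n)$.
By (\ref{eqw}),
	$$\sum_u\ell_u\ln(n^u/w_u)=\ln n\sum_i(1+\theta+i)\ell_{b-i}+o(n).$$
As $|\ell|=O(n/b)$ and at most $b$ sizes occur, concavity yields
$0\leq\sum_u\ell_u\ln(n/\ell_u)\leq|\ell|\ln(nb/|\ell|)=o(n)$.
Hence $\sum_u\ln\ell_u!=|\ell|\ln n+o(n)$.
The assertion follows, because $b\sim c\ln n$.
\qed\end{proof}

The function $\rho\mapsto\theta\rho-\int_0^\rho y$ is strictly concave.
It vanishes at $0$ with positive slope, and it is negative at $1$.
Let $\rho^*$ be its unique zero in $(0,1)$, and let $y^*=y(\rho^*)$.
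Then L.\ \ref{Lemma_Phi} and the convexity of $y$ show that
	\begin{equation}\label{eqkappa}
	\kappa_s=(\rho^*+o(1))n/b\quad(s=1,2)\qquad\textrm{and}\qquad y^*\geq2\theta.
	\end{equation}
Clearly, $\kappa_1\leq\kappa_2$.
By Markov's inequality, whp.\ $\gnh$ does not contain $\kappa_s+1$ disjoint homogeneous $b$-sets.

\section{The Concentration Argument}\label{Sec_Conc}

We use Talagrand's inequality \cite{Talagrand} in the form given in \cite[Chapter 2]{JLR}.

\begin{theorem}\label{Thm_Talagrand}
Let $A,B$ be events in a product of $N$ finite probability spaces, and let $r\geq0$.
Assume that each $x\in B$ admits a non-zero vector $\alpha\in\RR_{\geq0}^N$ such that
$\sum_{i:\,x_i\not=x_i'}\alpha_i\geq r\|\alpha\|_2$ for all $x'\in A$.
Then $\pr(A)\pr(B)\leq\exp(-r^2/4)$.
\end{theorem}

A \emph{$(k,\Delta)$-certificate} for a graph $H$ is a non-empty set $\mathcal S$ of patterns that fit $H$,
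each consisting of $k$ classes of size at most $b$, such that
	$$|\mathcal S|^{-2}\sum_{\sigma,\tau\in\mathcal S}X(\sigma,\tau)\leq\Delta.$$
The next lemma is the counterpart of the main lemma behind the tail bounds in \cite{Coja}.

\begin{lemma}\label{Lemma_Key}
For all $t,\Delta>0$ we have
	$$\pr(\gnh\textrm{ has a $(k,\Delta)$-certificate})\cdot\pr(\psi_s^b(\gnh)\geq k+t)\leq\exp(-t^2/(4\Delta)).$$
\end{lemma}
\begin{proof}
We view $\gnh$ as a product space with one coordinate for each pair $e$ of vertices.
Let $H$ have a $(k,\Delta)$-certificate $\mathcal S$, and let $\alpha_e$ be the fraction of all
$\sigma\in\mathcal S$ in which $e$ lies within a class.
Then $\sum_e\alpha_e^2$ is the average overlap, whence $\|\alpha\|_2\leq\sqrt\Delta$.

Now suppose that $\psi_s^b(G)\geq k+t$, and let $\sigma\in\mathcal S$.
Consider the pairs within classes of $\sigma$ on which $G$ and $H$ differ.
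If we remove one vertex of each such pair from its class and make it a class of its own,
then we obtain a pattern that fits $G$.
Hence there are at least $t$ such pairs.
Averaging over $\sigma$, we get
	$$\sum_{e\in E(G)\triangle E(H)}\alpha_e\geq t\geq t\Delta^{-1/2}\|\alpha\|_2.$$
Thus, Thm.\ \ref{Thm_Talagrand} applies with $r=t\Delta^{-1/2}$.
\qed\end{proof}

\begin{remark}
In the case $s=1$, set $\alpha_{vv}=1$.
Then $((k\alpha_{vw}-1)/(k-1))_{v,w}$ is the Gram matrix of a rigid vector $k$-coloring of $H$
in the sense of \cite{Coja}.
Thus, as in that paper, the weights come from a solution to a semidefinite relaxation.
Since our solution is an average of integral ones, we obtain a conclusion on the chromatic number itself.
\end{remark}

\section{Optimal Profiles}\label{Sec_First}

\subsection{The Function $W(k,\kappa)$}

We say that $k$ is \emph{in range} if $3/2\leq b-n/k\leq3$.
For such $k$ and any integer $\kappa\geq0$ there is a $\kappa$-admissible profile with $k$ classes.
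One that attains $W(k,\kappa)$ is called \emph{optimal}.
The estimates in this section are uniform in $k$ and $\kappa$.

\begin{lemma}\label{Lemma_Shape}
Let $k$ be in range, let $m$ be optimal, and let $x_i=m_{b-i}$ ($x_i=0$ for $i\geq b$).
\begin{enumerate}
\item[i.] If $i\geq0$ and $j\geq i+2$, then $2^{j-i-1}x_ix_j\leq(x_{i+1}+2)(x_{j-1}+2)$.
\item[ii.] If $j\geq12$, then $x_j\leq k2^{-(j-12)^2/2}$.
\end{enumerate}
In particular, all class sizes are $b-O(\sqrt{\ln n})$.
\end{lemma}
\begin{proof}
For i.) we may assume that $x_i,x_j\geq1$.
Move a vertex from a class of size $b-i$ to a class of size $b-j$.
The new profile is admissible.
The product of the $w_u$ over all classes decreases by a factor of at least $2^{j-i-1}$,
while $\prod_um_u!$ is multiplied by at most $(x_{i+1}+2)(x_{j-1}+2)/(x_ix_j)$.
Hence i.) follows from optimality.

Since $\sum_iix_i=bk-n\leq3k$, there is an $i\leq5$ such that $x_i\geq k/12$.
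Therefore, i.) gives $x_j\leq2^{10-j}(x_{j-1}+2)$ for $j\geq12$.
As the $x_j$ are integers, this implies $x_j\leq2^{12-j}x_{j-1}$, also if $x_{j-1}=0$.
Induction yields ii.).
\qed\end{proof}

Thus, L.\ \ref{Lemma_Phi} applies to optimal profiles and to all profiles below them.
In particular,
	$\ln W(k,\kappa)=(\theta+b-n/k-c+o(1))n/c$
for $k$ in range.
As $1.83<c-\theta<2.89$, we conclude that
	\begin{equation}\label{eqks}
	b-n/k_s=c-\theta+o(1).
	\end{equation}
Every $k=k_s+o(n/\ln^2n)$ satisfies (\ref{eqks}) as well, and is therefore in range.

\begin{lemma}\label{Lemma_Slope}
If $k$ and $k+1$ are in range, then
	$$\ln W(k+1,\kappa)-\ln W(k,\kappa)=(c+o(1))\ln^2n.$$
\end{lemma}
\begin{proof}
Let $m$ be optimal for $k$, and choose $u$ such that $m_u\geq k/b$.
Then $u\sim b$.
Take one vertex from each of $u-1$ classes of size $u$, and let these vertices form a new class.
The profile remains admissible, and by (\ref{eqw}) the value of $F$ is multiplied by
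	$$\frac{s}{w_{u-1}}\bc{\frac{w_u}{w_{u-1}}}^{u-1}\frac{(m_u)_{u-1}}{(m_{u-1}+u)_u}\geq n^{(1-o(1))b}.$$

Conversely, let $m$ be optimal for $k+1$.
As the average class size is at most $b-3/2$, we have $\sum_{i\geq2}im_{b-i}\geq k/2$.
Hence there is a $u\leq b-2$ such that $m_u\geq k/(2b^2)$, and again $u\sim b$.
Dissolve one class of size $u$, adding its vertices to $u$ distinct other classes of size $u$.
The profile remains admissible, and $F$ is multiplied by
	$$\frac{w_u}{s}\bc{\frac{w_u}{w_{u+1}}}^{u}\frac{(m_u)_{u+1}}{(m_{u+1}+u)_u}\geq n^{-(1+o(1))b}.$$
Since $b\ln n\sim c\ln^2n$, the lemma follows.
\qed\end{proof}

The next lemma limits what can be gained by violating admissibility.

\begin{lemma}\label{Lemma_Trim}
Let $m$ be any profile such that $v(m)=n$ and $k=|m|$ is in range.
Let $t=\sum_{u>b}(u-b+1)m_u+\max\{0,m_b-\kappa\}$.
Then $F(m)\leq\binom{k+t}{t}^2W(k,\kappa)$.
\end{lemma}
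\begin{proof}
We reduce all classes of size $>b$, and $\max\{0,m_b-\kappa\}$ of the classes of size $b$, to size $b-1$.
To this end we move $t$ vertices one by one, each to a class of current size at most $b-2$.
Such a class always exists, as the average size is at most $b-3/2$.
The resulting profile $m'$ is $\kappa$-admissible.
Since $w_u/w_{u-1}$ increases with $u$, no move increases the product of the $w_u$.

Further, $k!/\prod_um_u!$ is the number of sequences of $k$ class sizes with profile $m$.
Each of them arises from a sequence with profile $m'$ by adding one non-negative integer vector
with sum $t$ and subtracting another.
There are at most $\binom{k+t}t$ such vectors.
Hence $\prod_um_u'!/\prod_um_u!\leq\binom{k+t}{t}^2$.
\qed\end{proof}

\subsection{Partial Profiles}

We shall see that an optimal profile has at most one non-trivial part whose expectation is not
exponentially large, namely the set of its $b$-classes.
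This follows from L.\ \ref{Lemma_Shape} alone, without computing the profile.

\begin{lemma}\label{Lemma_Partial}
Fix $\theta\in(0,1.05]$.
Let $\xi=(\xi_i)_{i\geq0}$ be a probability distribution with mean $c-\theta$ such that $\xi_0\leq\rho^*$ and
	\begin{equation}\label{eqlogconc}
	2^{j-i-1}\xi_i\xi_j\leq\xi_{i+1}\xi_{j-1}\qquad(j\geq i+2).
	\end{equation}
Then $\xi_0<1/4$.
Moreover, if $0\leq\lambda\leq\xi$ and $\Phi(\lambda)\leq0$, then $\lambda=0$, or $\lambda=\xi$,
or $\xi_0=\rho^*$ and $\lambda=(\xi_0,0,0,\ldots)$.
\end{lemma}
\begin{proof}
By (\ref{eqlogconc}), the support of $\xi$ is an interval, on which the ratios
$q_j=\xi_{j+1}/\xi_j$ satisfy $q_{j+1}\leq q_j/2$.
Let $I$ have distribution $\xi$, and let $S_j=\pr(I\geq j)$.
If $S_j>0$, set $r_j=\Erw(I-j|I\geq j)$ and $h_j=\xi_j/S_j$.
As $\xi$ is log-concave, $r_j$ is non-increasing.
If $\xi_j>0$ and $q_j\leq q$, then a comparison of likelihood ratios shows that
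$r_j$ is at most the mean of the distribution on $\{0,1,\ldots\}$ with weights $q^t2^{-\binom t2}$.
This mean is $1.61\ldots$ for $q=2$, and $0.48\ldots$ for $q=1/2$. Thus,
	\begin{equation}\label{eqq}
	q_j\leq2\ \Rightarrow\ r_j<1.7,\qquad q_j\leq1/2\ \Rightarrow\ r_j<0.5.
	\end{equation}
We have $r_0=c-\theta>1.8$ and $r_1\geq r_0-1>0.8$.
Hence, if $\xi_0>0$, then (\ref{eqq}) gives $\xi_1>2\xi_0$ and $\xi_2>\xi_0$.
In particular, $\xi_0<1/4$.

Next, we claim that $r_2<1.7$.
By (\ref{eqq}), we may assume that $\xi_2=0$ or $q_2>2$.
In the first case $\xi_0=\xi_1=0$.
In the second case $\xi_2\leq S_2/3$, $\xi_1\leq\xi_2/4$, and $\xi_0\leq\xi_2/32$.
In both cases $1/S_2\leq35/32$ and $(2\xi_0+\xi_1)/S_2\leq5/48$, so that
	$$r_2=\frac{r_0-2+2\xi_0+\xi_1}{S_2}\leq0.89\cdot\frac{35}{32}+\frac5{48}<1.7.$$

Let $\phi_j=\Phi(\xi_0,\ldots,\xi_{j-1},0,\ldots)$.
Since $\Phi(\xi)=0$, for $S_j>0$ we have
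	$$\phi_j=\int_{1-S_j}^1y-\sum_{i\geq j}(\theta+i)\xi_i=S_jg_j,\quad\textrm{where }
		g_j=-c\ln S_j+r_0-j-r_j.$$
Note that $g_0=0$.
If $S_{j+1}>0$, then $r_j=(1-h_j)(1+r_{j+1})$, and thus
	$$g_{j+1}-g_j=-c\ln(1-h_j)-h_j(1+r_{j+1}).$$
For $j\geq1$ we have $1+r_{j+1}<2.7<c$, whence $g_{j+1}-g_j\geq ch_j^2/2$.
For $j=0$ the bound $1+r_1\leq c/(1-\xi_0)$ yields $g_1\geq-c\xi_0^2/(1-\xi_0)$.
If $\xi_0>0$, then this loss is smaller than $ch_1^2/2$, because $h_1>2\xi_0/(1-\xi_0)$.
Consequently, $\phi_j>0$ whenever $j\geq2$ and $0<S_j<1$.
Furthermore, $\phi_1\geq0$, with equality only if $\xi_0\in\{0,\rho^*\}$.

Finally, among all $0\leq\lambda\leq\xi$ with $|\lambda|=\rho$, the unique minimizer of $\Phi$ is
obtained by filling up the coordinates $0,1,2,\ldots$ in this order.
As a function of $\rho$, the minimum is strictly concave on each interval $[1-S_j,1-S_{j+1}]$,
and its values at the endpoints are $\phi_j,\phi_{j+1}\geq0$.
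Hence it is positive except in the three cases listed.
\qed\end{proof}

\section{The Probable Value of $\psi_s^b(\gnh)$}\label{Sec_Value}

In Sec.\ \ref{Sec_Good} we choose a profile and define the patterns to be counted.
Sec.\ \ref{Sec_Cores} reduces their second moment to a maximum over partial profiles,
which is estimated in Sec.\ \ref{Sec_Max}.
In Sec.\ \ref{Sec_Finish} we apply L.\ \ref{Lemma_Key}.

\subsection{Good Patterns}\label{Sec_Good}

We may assume that $\delta<\min\{\eps,1/2\}$.
Let
	$$K=\lceil n^{\max\{1/2,\,1-\theta\}+\delta/2}\rceil,\qquad k=k_s+K,\qquad\kappa=\kappa_s-K.$$
Then $K\leq n^{1-\Omega(1)}$.
Let $m$ be an optimal profile for $k$ and $\kappa$.
By L.\ \ref{Lemma_Trim} we have $W(k_s,\kappa)\geq n^{-2K}$.
Hence, L.\ \ref{Lemma_Slope} entails
	\begin{equation}\label{eqmargin}
	F(m)\geq\eul^K.
	\end{equation}
It suffices to show that each subsequence of the integers has a further subsequence along which
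Thm.\ \ref{Thm_Bounded} holds.
We may therefore assume that $\theta$ converges, and that $m_{b-i}/k\rightarrow\xi_i$ for all $i\geq0$.
We keep the symbols $\theta,\rho^*,y^*$ for the limits; this only affects $o(1)$ terms.
By L.\ \ref{Lemma_Shape}, (\ref{eqkappa}), and (\ref{eqks}), the sequence $\xi$ satisfies the assumptions of
L.\ \ref{Lemma_Partial}.

We speak of the \emph{critical case} if $\xi_0=\rho^*$.
In this case $\rho^*<1/4$, so that
	\begin{equation}\label{eqcrit}
	2\theta\leq y^*<y(1/4)<0.84.
	\end{equation}
Moreover, for $m_b\leq j<\kappa_s$ we get from (\ref{eqmu}) and (\ref{eqrec}) that
$F((j+1)\unit_b)/F(j\unit_b)=n^{\theta-y^*+o(1)}\leq\eul^{-2}$.
As $\kappa_s-m_b\geq K$ and $F(\kappa_s\unit_b)\geq1/n$, we obtain
	\begin{equation}\label{eqmarginII}
	F(m_b\unit_b)\geq\eul^K\qquad\textrm{in the critical case}.
	\end{equation}

For a pattern $\sigma$ with profile $m$, let $U_\sigma$ be the union of its classes of size $<b$.
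Let $M=\lceil n^{1-\theta+\delta/4}\rceil$, so that $n^M=\eul^{o(K)}$.
We call $\sigma$ \emph{good} if it fits $\gnh$ and if, in the critical case, $U_\sigma$ contains at most $M$
homogeneous $b$-sets.
Let $Z$ be the number of good patterns with profile $m$.
We abbreviate $\Lambda=2^{b/4}=n^{1/2+o(1)}$, and note that
	\begin{equation}\label{eqLambda}
	2^{\binom x2}\leq\Lambda^{x-1}\qquad(1\leq x\leq b/2).
	\end{equation}

\begin{lemma}\label{Lemma_EZ}
We have $\Erw(Z)\geq F(m)/2$.
\end{lemma}
\begin{proof}
Only the critical case needs an argument.
Condition on the event that $\sigma$ fits, and let $U=U_\sigma$.
Then $|U|=(1-\rho^*+o(1))n$.
For $T\subset U$, let $X(T)$ be the number of pairs in $T$ that lie within a class of $\sigma$.
A $b$-set $T$ is homogeneous with probability at most $2^{1-\binom b2+X(T)}$.

Call $T$ \emph{scattered} if it meets each class in at most $b/2$ vertices.
Draw $j\leq b$ vertices from $U$ without replacement.
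Given the past, each draw hits a previously visited class with probability at most $2b^2/n$.
Hence, (\ref{eqLambda}) yields
	\begin{equation}\label{eqscattered}
	\sum_{T\textrm{ scattered},\,|T|=j}2^{X(T)}\leq\binom{|U|}j\bc{1+\frac{2\Lambda b^2}{n}}^b\leq2\binom{|U|}j.
	\end{equation}
By (\ref{eqmu}) and (\ref{eqcrit}), the expected number of scattered homogeneous $b$-sets in $U$
is thus at most $4\mu_b(|U|)\leq n^{1-\theta+o(1)}$.

Any other $b$-set in $U$ consists of $b-j$ vertices of one class and a set $T'$ of $j$
vertices outside that class, where $1\leq j<b/2$.
Applying (\ref{eqscattered}) to $T'$, we see that these sets contribute at most
	$$4k\sum_{1\leq j<b/2}\bc{bn2^{-b+(j+1)/2}}^j\leq n^{o(1)}.$$
Indeed, the bracket is $n^{-1+o(1)}$ for $j=1$, and at most $n^{-1/2+o(1)}$ for all $j<b/2$.
By Markov's inequality, $\sigma$ is good with conditional probability $1-o(1)$.
\qed\end{proof}

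\subsection{Pairs of Patterns}\label{Sec_Cores}

Let $\sigma,\tau$ be patterns with profile $m$, and consider the non-empty intersections $P$
of a class of $\sigma$ with a class of $\tau$.
We call $P$ a \emph{core} if $|P|>b/2$.
No class contains two cores.
Let $J$ be the sum of $|P|-1$ over all $P$ that are not cores, and let $Q=Q(\sigma,\tau)$ be
$J$ plus the number of cores.
Then $X(\sigma,\tau)\leq b^2Q$.
In order to control both $\Erw(Z^2)$ and the typical overlap, we estimate
	$$\Sigma=\sum_{\sigma,\tau}\pr(\sigma\textrm{ and }\tau\textrm{ are good})\cdot\eul^{\min\{Q,K\}}.$$

For a profile $\ell\leq m$ let $d=m_b-\ell_b$.
If we are in the critical case and $v(\ell)\leq n/2$, set $p(\ell)=\min\{1,(4b^2d/n)^d\}$, where $0^0=1$.
Otherwise, set $p(\ell)=1$.
Finally, let
	$$R(\ell)=\frac{\eul^{\min\{|\ell|,K\}}\,p(\ell)}{F(\ell)}\prod_u\binom{m_u}{\ell_u}^2.$$

\begin{lemma}\label{Lemma_Reduce}
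We have $\Sigma\leq\eul^{o(K)}F(m)^2\max_{\ell\leq m}R(\ell)$.
\end{lemma}
\begin{proof}
A \emph{core system} of $\sigma$ is a family $\cC$ of sets of size $>b/2$ that are contained in distinct
classes of $\sigma$.
These classes form the \emph{support} of $\cC$.
Let $\ell(\cC)$ be the profile of $\cC$, and let $\bar\ell(\cC)\leq m$ be the profile of its support.
Let $z(\cC)$ be the number of members of $\cC$ that are not entire classes, and set
	$$\varphi(\cC)=\eul^{z(\cC)}p(\bar\ell(\cC)).$$
The cores of a pair $\sigma,\tau$ form a core system of $\sigma$ as well as one of $\tau$.
By symmetry, we lose at most a factor of $2$ if we restrict $\Sigma$ to the pairs
for which the value of $\varphi$ with respect to $\tau$ does not exceed that with respect to $\sigma$.

Fix $\sigma$.
To generate a uniformly random $\tau$, choose a random permutation $\pi$ of $V$,
take the preimages of the classes of $\sigma$, and give them independent uniform types.
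If $\cC$ is the set of cores of $\sigma,\tau$, then $\cD=\pi(\cC)$ is a core system of $\sigma$,
and our restriction reads $\varphi(\cD)\leq\varphi(\cC)$.
The probability that both patterns fit is at most
$2^{X(\sigma,\tau)}\pr(\sigma\textrm{ fits})^2$.
They can only both be good if each core has the same type in both, and if
in the critical case at most $M$ of the $b$-classes of $\tau$ lie in $U_\sigma$.
Thus, to bound $\Sigma/(2F(m)^2)$ it suffices to bound the expectation over $\tau$ of
$2^X\eul^{\min\{Q,K\}}$ on the event that all these conditions hold.

\emph{Placing the cores.}
Fix core systems $\cC,\cD$ with a common profile $\ell$.
The probability that $\pi(\cC)=\cD$ and that the types agree is
$\prod_x\ell_x!\,(x!/s)^{\ell_x}/(n)_{v(\ell)}$.
Multiplied by the contribution $\prod_x2^{\ell_x\binom x2}$ of the cores to $2^X$,
this gives exactly $1/F(\ell)$.

\emph{Placing the other vertices.}
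Given $\pi(\cC)=\cD$, the vertices outside $\bigcup\cC$, which we call \emph{free},
are mapped uniformly to those outside $\bigcup\cD$.
Expose their images one at a time, in any order.
A \emph{collision} occurs if a vertex is mapped into the same class as an earlier free vertex
of its own class.
If $\cC$ is the set of all cores, then there are exactly $J$ collisions,
and by (\ref{eqLambda}) the remaining contribution to $2^X\eul^J$ is at most $(\eul\Lambda)^J$.
When $r$ images are still available, a collision has conditional probability at most $b^2/r$.
Hence the expectation of $(\eul\Lambda)^{\#\textrm{collisions}}$ is at most
	\begin{equation}\label{eqcoll}
	\prod_{r=1}^n\bc{1+\frac{\eul\Lambda b^2}r}\leq\exp(n^{1/2+o(1)})=\eul^{o(K)}.
	\end{equation}

\emph{The effect of goodness.}
We claim that (\ref{eqcoll}) may be multiplied by $n^{2M}\varphi(\cD)$.
Let $z=z(\cD)$, and let $d$ be the number of $b$-classes outside the support of $\cD$.
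If $p(\bar\ell(\cD))=1$ or $d\leq M$, then this factor is at least one.
Otherwise we are in the critical case, and there are at least $n/2$ free vertices.
All but at most $M$ of those $d$ classes must receive a free vertex from $V\setminus U_\sigma$.
The number of such vertices is at most $b(m_b-\ell_b)\leq b(d+z)$.
We select $d-M$ of the classes, which is possible in at most $n^M$ ways.
For each of them we select one of its $b$ elements and a free preimage in $V\setminus U_\sigma$.
A given selection agrees with $\pi$ with probability at most $(4/n)^{d-M}$.
If we expose the selected vertices first, then they cause no collision, and
(\ref{eqcoll}) still applies to the others.
Thus, we gain a factor of
	$$n^M\bc{\frac{4b^2(d+z)}n}^{d-M}\leq n^{2M}\bc{\frac{4b^2(d+z)}n}^{d}
		\leq n^{2M}\eul^z\bc{\frac{4b^2d}n}^d=n^{2M}\varphi(\cD),$$
as claimed.

Now we use $\varphi(\cD)\leq\sqrt{\varphi(\cC)\varphi(\cD)}$ and
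$\min\{Q,K\}\leq J+\min\{|\cC|,K\}$, and sum over $\cC$ and $\cD$.
This yields
	\begin{equation}\label{eqsquare}
	\Sigma\leq\eul^{o(K)}F(m)^2
		\bc{\sum_{\cC}\bc{\frac{\eul^{\min\{|\cC|,K\}}\varphi(\cC)}{F(\ell(\cC))}}^{1/2}}^2.
	\end{equation}

\emph{Passing to entire classes.}
Fix a support with profile $\ell$.
Suppose that $\cC$ arises from it by shrinking $z_u$ classes of size $u$, for each $u$.
Then $\prod_x\ell_x(\cC)!\leq\prod_u(\ell_u-z_u)!\,n^{z_u}$, and therefore
	$$\frac{F(\ell)}{F(\ell(\cC))}\leq\prod_u\frac1{(\ell_u)_{z_u}}\cdot\prod\frac{n^{u-x+1}w_x}{w_u}.$$
Here the last product has one factor for each shrunken class, $u$ being its old and $x$ its new size.
As $w_x/w_u\leq2^{-(u-x)(u+x-1)/2}$ and $u\sim b$, this factor is at most $n^{o(1)}$ if $u-x=1$,
and at most $n\cdot(n^{-1/2+o(1)})^{u-x}$ for all $x>b/2$.
Consequently, there is an $a=n^{o(1)}$ such that
	$$\sum_{b/2<x<u}\binom ux\bc{\frac{\eul n^{u-x+1}w_x}{w_u}}^{1/2}\leq a$$
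for all sizes $u$ that occur.
Summing over the $\cC$ with the given support, we get
	$$\sum_{\cC}\bc{\frac{\eul^{z(\cC)}F(\ell)}{F(\ell(\cC))}}^{1/2}
		\leq\prod_u\sum_{z\leq\ell_u}\binom{\ell_u}{z}\frac{a^z}{\sqrt{(\ell_u)_z}}
		\leq\prod_u\exp(a\sqrt{\ell_u})=\eul^{o(K)}.$$
There are $\prod_u\binom{m_u}{\ell_u}$ supports with profile $\ell$.
Hence, the sum in (\ref{eqsquare}) is at most $\eul^{o(K)}\sum_{\ell\leq m}R(\ell)^{1/2}$.
As the number of profiles $\ell\leq m$ is at most $n^b=\eul^{o(K)}$, the lemma follows.
\qed\end{proof}

\subsection{Bounding $R(\ell)$}\label{Sec_Max}

\begin{lemma}\label{Lemma_R}
We have $\max_{\ell\leq m}R(\ell)\leq\eul^{o(K)}$.
\end{lemma}
\begin{proof}
Let $\ell$ attain the maximum.
Passing to a subsequence once more, we may assume that $\ell_{b-i}/k\rightarrow\lambda_i$ for all $i$.
By L.\ \ref{Lemma_Phi} and L.\ \ref{Lemma_Shape}, we have $\ln F(\ell)=(\Phi(\lambda)+o(1))n/c$.
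If $\Phi(\lambda)>0$, then $R(\ell)\leq\eul^K4^k\eul^{-\Omega(n)}\leq1$.
Thus, it remains to treat the three cases in L.\ \ref{Lemma_Partial}.
We shall use that for all $j\geq0$ and $\mu>0$
	\begin{equation}\label{eqPoisson}
	\eul^j\binom{m_u}j^2\frac{j!}{\mu^j}\leq\frac{(\eul n^2/\mu)^j}{j!}\leq\exp(\eul n^2/\mu).
	\end{equation}
Let $n'=n-v(\ell)$.

\emph{Case 1: $\lambda=0$.}
Then $n'\sim n$, so that $\mu_u(n')\geq n^{1+\theta-o(1)}$ for all sizes $u$ that occur.
By (\ref{eqrec}), $F(\ell)\geq\prod_u\mu_u(n')^{\ell_u}/\ell_u!$.
Hence, (\ref{eqPoisson}) gives $R(\ell)\leq\exp(n^{1-\theta+o(1)})=\eul^{o(K)}$.

\emph{Case 2: $\lambda=\xi$.}
Let $d_i=m_{b-i}-\ell_{b-i}$ and $\sum_id_i=\eta k$, so that $\eta=o(1)$.
If $\eta=0$, then $R(\ell)\leq1$ by (\ref{eqmargin}).
Otherwise $n'\leq2\eta n$.
As all class sizes exceed $\lg n$, it follows that
$\mu_{b-i}(n')\leq(2\eta)^{\lg n}n^{3+2i}=n^{4+2i-\lg(1/\eta)}$.
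By (\ref{eqrec}), $F(m)\leq F(\ell)\prod_i(2\mu_{b-i}(n'))^{d_i}$.
Thus, (\ref{eqmargin}) yields
	$$R(\ell)\leq\prod_i\bc{2n^2\mu_{b-i}(n')}^{d_i}\leq\prod_in^{(7+2i-\lg(1/\eta))d_i}.$$
Let $i_0=12+2\sqrt{\lg(1/\eta)}$.
By L.\ \ref{Lemma_Shape}, $\sum_{i>i_0}id_i=O(i_0\eta^2k)\leq\eta k$, whence $\sum_iid_i\leq(i_0+1)\eta k$.
Since $9+2i_0<\lg(1/\eta)$ for large $n$, we get $R(\ell)\leq1$.

\emph{Case 3: $\xi_0=\rho^*$ and $\lambda=(\xi_0,0,\ldots)$.}
Then $n'=(1-\rho^*+o(1))n\geq n/2$.
By (\ref{eqmu}) and (\ref{eqcrit}), all sizes $u<b$ that occur satisfy
$\mu_u(n')\geq n^{2+\theta-y^*-o(1)}\geq n^{1+\theta}$.
Moreover, $F(\ell)\geq F(\ell_b\unit_b)\prod_{u<b}\mu_u(n')^{\ell_u}/\ell_u!$.
Letting $d=m_b-\ell_b$, we therefore obtain from (\ref{eqPoisson}) that
	$$R(\ell)\leq\eul^{o(K)}\bc{\frac{4b^2d}n}^d\binom{m_b}d^2\frac{\eul^K}{F(\ell_b\unit_b)}.$$
Let $\mu=\mu_b(n-b\ell_b)=n^{1+\theta-y^*+o(1)}\leq n^{1-\theta+o(1)}$.
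By (\ref{eqmarginII}) and (\ref{eqrec}), we have
$\eul^K\leq F(m_b\unit_b)\leq F(\ell_b\unit_b)(2\mu)^d/(m_b)_d$.
Since $d^d\binom{m_b}d\leq(\eul n)^d$, we conclude that
	$$R(\ell)\leq\eul^{o(K)}\frac{(8\eul b^2\mu)^d}{d!}\leq\exp(o(K)+8\eul b^2\mu)=\eul^{o(K)},$$
thereby completing the proof.
\qed\end{proof}

\subsection{Proof of Thm.\ \ref{Thm_Bounded} and Cor.\ \ref{Cor_Value}}\label{Sec_Finish}

\subsubsection{The upper bound.}
By L.\ \ref{Lemma_Reduce} and L.\ \ref{Lemma_R}, $\Erw(Z^2)\leq\Sigma\leq\eul^{o(K)}F(m)^2$.
Hence, L.\ \ref{Lemma_EZ} and the Paley--Zygmund inequality yield
	$$\pr(Z\geq F(m)/4)\geq\frac{\Erw(Z)^2}{4\Erw(Z^2)}\geq\eul^{-o(K)}.$$
Let $Z'$ be the number of ordered pairs of good patterns with $Q>K$.
Then $\Erw(Z')\leq\eul^{-K}\Sigma$, so that $\pr(Z'>F(m)^2/(16n^2))\leq\eul^{-K+o(K)}$.
Therefore, with probability at least $\eul^{-o(K)}$ we have both $Z>0$ and $Z'\leq Z^2/n^2$.
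As $X\leq\min\{b^2Q,n^2\}$, the average overlap of the good patterns is then at most $b^2K+1$.
Thus, they form a $(k,2b^2K)$-certificate.
Applying L.\ \ref{Lemma_Key} with $t=2bK$, we obtain
	$$\pr(\psi_s^b(\gnh)\geq k_s+K+2bK)\leq\exp(-K/2+o(K))=o(1).$$
Since $K+2bK\leq n^{\max\{1/2,1-\theta\}+\delta}$, this is the desired upper bound.

\subsubsection{The lower bound.}
Suppose that $\psi_s^b(\gnh)\leq k_s-3$.
Splitting classes if necessary, we find a fitting pattern with exactly $k_s-3$ classes of size at most $b$.
Whp.\ the profile of every such pattern is $\kappa_s$-admissible.
There are at most $n^b=\exp((c+o(1))\ln^2n)$ possible profiles.
On the other hand, $W(k_s-1,\kappa_s)<1$, so that $W(k_s-3,\kappa_s)\leq\exp(-(2c+o(1))\ln^2n)$
by L.\ \ref{Lemma_Slope}.
Thus, whp.\ no such pattern exists, and Thm.\ \ref{Thm_Bounded} follows.

\subsubsection{Proof of Cor.\ \ref{Cor_Value}.}
By (\ref{eqw}) and Markov's inequality, whp.\ there is no homogeneous $(b+2)$-set,
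and there are at most $n^{\theta+\delta/2}$ homogeneous $(b+1)$-sets.
Splitting off one vertex from each class of size $b+1$, we see that
$\psi_s\leq\psi_s^b\leq\psi_s+n^{\theta+\delta/2}$ whp.
As $\max\{\theta,1-\theta\}\geq1/2$, the assertion follows from Thm.\ \ref{Thm_Bounded}.

\section{The Gap between $\chi(\gnh)$ and $\zeta(\gnh)$}\label{Sec_Gap}

Let $\Gamma=n/(4\lg^3n)$.
Fix a small $\eps>0$, and let $\eta=8\eps\lg(\eul(1+4\eps)/(4\eps))$.
Then $\eta\rightarrow0$ as $\eps\rightarrow0$, and we assume that $\eps<0.01$ and $\eta<1/4$.
Let $b$ be the largest integer such that $\mu_b\geq n^{1+\eps}$.
Then $b\sim2\lg n$, and $\eps\leq\theta\leq1+\eps+o(1)$ by (\ref{eqw}).
Hence, the previous sections apply for all large $n$.

In the sequel, $k$ is an integer of the form $k_1-x\Gamma$ with $0\leq x\leq2$.
Such $k$ are in range, and $c\Gamma\ln^2n\sim k\ln2$.
As $W_1(k_1-1,\kappa_1)<1\leq W_1(k_1,\kappa_1)$, L.\ \ref{Lemma_Slope} shows that, uniformly in $x$,
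	\begin{equation}\label{eqW}
	W_1(k,\kappa_1)=2^{-(x+o(1))k}.
	\end{equation}

\begin{lemma}\label{Lemma_Upper}
Whp.\ $\chi(\gnh)\leq k_1+o(\Gamma)$ and $\zeta(\gnh)\leq k_1-\Gamma+o(\Gamma)$.
\end{lemma}
\begin{proof}
Since $\kappa_1\leq\kappa_2$, we have $W_2(k,\kappa_2)\geq2^kW_1(k,\kappa_1)$.
Thus, (\ref{eqW}) implies that $k_2\leq k_1-\Gamma+o(\Gamma)$.
Now apply Thm.\ \ref{Thm_Bounded} with $\delta=\eps/2$, and recall that $\psi_s\leq\psi_s^b$.
\qed\end{proof}

For the matching lower bounds we have to allow classes of any size.

\begin{lemma}\label{Lemma_Large}
Whp.\ the following holds for all $k=k_1-x\Gamma$, $0\leq x\leq2$.
If $m$ is the profile of a cocoloring of $\gnh$ with $k$ classes, then
	\begin{equation}\label{eqlarge}
	m_u=0\textrm{ for }u>b+2\qquad\textrm{and}\qquad F_1(m)\leq2^{\eta k}W_1(k,\kappa_1).
	\end{equation}
\end{lemma}
\begin{proof}
Let $s=2$.
As $\mu_{b+3}\leq n^{-1+\eps+o(1)}$, whp.\ there is no homogeneous $(b+3)$-set.
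For $j=\lceil\eps n/b\rceil$, L.\ \ref{Lemma_Phi} gives
	$$\frac cn\ln F_2(j\unit_{b+1})=(\theta-1)\eps-\int_0^\eps y+o(1)\leq\bc{1-\frac c2}\eps^2+o(1).$$
Since $c>2$, whp.\ every cocoloring has at most $\eps n/b$ classes of size $>b$.
Moreover, whp.\ it has at most $\kappa_2$ classes of size $b$, and $\kappa_2\leq\kappa_1+\eps n/b$
by (\ref{eqkappa}).
Therefore, L.\ \ref{Lemma_Trim} applies to $F_1$ and $\kappa_1$ with $t\leq4\eps k$,
and $\binom{k+t}t^2\leq2^{\eta k}$.
\qed\end{proof}

\noindent\emph{Proof of Thm.\ \ref{Thm_Gap}.}
Let $0\leq\beta\leq1$, and suppose that for each partition into $k$ classes we permit at most
$2^{\beta k+1}$ assignments of types.
By (\ref{eqW}), if $x\geq\beta+2\eta$, then the expected number of permitted fitting patterns
whose profile satisfies (\ref{eqlarge}) is at most
	\begin{equation}\label{eqbeta}
	n^{b+2}\,2^{(\beta+\eta-x+o(1))k}\leq2^{-\eta k/2}.
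	\end{equation}
Taking $\beta=0$ for colorings and $\beta=1$ for cocolorings, and invoking L.\ \ref{Lemma_Large},
we conclude that whp.
	\begin{equation}\label{eqlower}
	\chi(\gnh)\geq k_1-2\eta\Gamma\qquad\textrm{and}\qquad\zeta(\gnh)\geq k_1-(1+2\eta)\Gamma.
	\end{equation}
(As before, a partition with fewer classes can be refined to one with exactly $k$ classes.)
Together with L.\ \ref{Lemma_Upper}, this shows that whp.
	$$|\chi(\gnh)-\zeta(\gnh)-\Gamma|\leq(2\eta+o(1))\Gamma.$$
Since $\eta$ can be made arbitrarily small, the theorem follows.
\qed

\medskip
\noindent\emph{Proof of Cor.\ \ref{Cor_Balanced}.}
Let $0<\gamma<1/2$.
By Chernoff bounds, there is a $\beta<1$ such that at most $2^{\beta k+1}$ assignments of types
have a proportion of cliques outside $(\frac12-\gamma,\frac12+\gamma)$.
Choose $\eps$ so small that $\beta+2\eta<1$.
By L.\ \ref{Lemma_Upper} and (\ref{eqlower}), whp.\ $\zeta(\gnh)=k_1-x\Gamma$
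for some $x\in[\beta+2\eta,2]$.
Summing (\ref{eqbeta}) over the at most $n$ corresponding values of $k$,
we see that whp.\ no optimal cocoloring uses such an assignment.
\qed

\section{Conclusion}

Both $\chi(\gnh)$ and $\zeta(\gnh)$ are governed by profiles that change with the position of $n$
between two jumps of the independence number.
Thm.\ \ref{Thm_Gap} shows that this dependence cancels in the difference.
We have not estimated the rate of convergence uniformly in $n$; doing so would require a version of
Thm.\ \ref{Thm_Bounded} in which $\theta$ may tend to zero.
It would also be interesting to know whether $\chi(G_{n,p})=\zeta(G_{n,p})$ whp.\ for constant $p<1/2$,
where cliques are much smaller than independent sets.

L.\ \ref{Lemma_Key} uses very little about colorings.
It only requires that a solution can be repaired at unit cost for each coordinate that it relies on
and that has changed.
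Thus, the fractional certificates of \cite{Coja} should be useful for other integral problems as well,
as long as these have many nearly unrelated solutions just beyond the first moment threshold.

\begin{thebibliography}{99}

\bibitem{Bollobas}
Bollob\'as, B.: The chromatic number of random graphs.
Combinatorica {\bf 8} (1988) 49--55

\bibitem{Coja}
Coja-Oghlan, A.: The Lov\'asz number of random graphs.
Combinatorics, Probability and Computing {\bf 14} (2005) 439--465

\bibitem{ErdosGimbel}
Erd\H{o}s, P., Gimbel, J.: Some problems and results in cochromatic theory.
Annals of Discrete Mathematics {\bf 55} (1993) 261--264

\bibitem{Frieze}
Frieze, A.: On the independence number of random graphs.
Discrete Mathematics {\bf 81} (1990) 171--175

\bibitem{HeckelDense}
Heckel, A.: The chromatic number of dense random graphs.
Random Structures and Algorithms {\bf 53} (2018) 140--182

\bibitem{HeckelQuestion}
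Heckel, A.: On a question of Erd\H{o}s and Gimbel on the cochromatic number.
Electronic Journal of Combinatorics {\bf 31} (2024)

\bibitem{HeckelDiff}
Heckel, A.: The difference between the chromatic and the cochromatic number of a random graph.
Preprint (2024), arXiv:2409.17614

\bibitem{HP}
Heckel, A., Panagiotou, K.: Colouring random graphs: Tame colourings.
Preprint (2023), arXiv:2306.07253

\bibitem{HR}
Heckel, A., Riordan, O.: How does the chromatic number of a random graph vary?
Journal of the London Mathematical Society {\bf 108} (2023) 1769--1815

\bibitem{JLR}
Janson, S., {\L}uczak, T., Ruci\'nski, A.: Random Graphs. Wiley 2000

\bibitem{Petkov}
Petkov, S.: A full-sequence quantitative gap between the chromatic and cochromatic numbers of a random graph.
Preprint (2026), arXiv:2608.30604

\bibitem{Steiner}
Steiner, R.: On the difference between the chromatic and cochromatic number.
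Preprint (2024), arXiv:2408.02400

\bibitem{Talagrand}
Talagrand, M.: Concentration of measure and isoperimetric inequalities in product spaces.
Publications Math\'ematiques de l'IH\'ES {\bf 81} (1995) 73--205

\bibitem{TalagrandBook}
Talagrand, M.: Spin Glasses: A Challenge for Mathematicians. Springer 2003

\end{thebibliography}

\end{document}
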